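\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Small-ball deviation via a single Brenier map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the Brazitikos--Milman deviation estimate for an isotropic log-concave measure $\mu$ on $\R^n$, in the stronger form
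\[
\mu\left(|X|\le \sqrt n-s\right)\le e^{-s^2/4}\qquad \forall s\in(0,\sqrt n).
\]
We transport $\mu$ onto its normalized restriction to the ball, and integrate the change-of-variables formula by parts using the Stein kernel behind the Chen--Klartag variance bound. No family of tilted measures or differential inequality is needed, and the same lines prove the anisotropic estimate.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ whose law $\mu$ is log-concave, meaning that it has a density $e^{-V}$ with $V:\R^n\to\R\cup\{+\infty\}$ convex. Throughout, we write
\[
\Sigma:=\Cov(\mu),\qquad S_1:=\tr\Sigma,\qquad S_2:=\tr(\Sigma^2).
\]
We call $\mu$ isotropic when $\E X=0$ and $\Sigma=\Id$, in which case $S_1=S_2=n$.

\smallskip
The Thin-Shell conjecture, now a theorem of Klartag and Lehec \cite{KL}, says that $\Var(|X|^2)\le Cn$ in the isotropic case, with $C$ universal. Chen and Klartag \cite{CK} found the best constant $C=8$, attained by products of centered exponential laws. Letwin \cite{Letwin} (see also Bizeul \cite{Bizeul}) extended this to
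\begin{equation}\label{eq:var}
\Var\scalar{MX,X}\le 8\tr(M^2)
\end{equation}
for isotropic $\mu$ and symmetric $M$. Brazitikos and Milman \cite[Theorems 1.1 and 1.2]{BM} then showed that for every log-concave $\mu$ and every $\eps\in(0,1)$,
\begin{equation}\label{eq:BM}
\mu\left(|X-\E X|\le\eps\sqrt{S_1}\right)\le
\exp\left\{-\frac{S_1^2}{8S_2}\left(1-\eps^2+\eps^2\log\eps^2\right)\right\}.
\end{equation}
Our purpose is to give a simpler proof of \eqref{eq:BM}.

\subsection{Previous Proofs}

The route to \eqref{eq:BM} in the literature has three stages.
\begin{enumerate}
\item[(i)] A second-moment bound for the Hessian of the moment map is established in \cite{CK,Letwin}. It is recalled as Theorem \ref{thm:hessian} below.
\item[(ii)] The $H^{-1}$ inequality of Klartag \cite{Klartag2009} and Barthe--Klartag \cite{BK} turns that bound into \eqref{eq:var}.
\item[(iii)] In \cite{BM}, following Brazitikos \cite{Brazitikos}, $\mu$ is deformed by the Gaussian tilts $e^{-t|x|^2/2}$, and \eqref{eq:var} is applied to the isotropic image of each tilt. The resulting differential inequality couples the trace and the log-determinant of the evolving moment matrices. It is integrated to bound a Laplace transform, and Markov's inequality concludes. For general $\Sigma$, a further analysis of the derivative of the matrix logarithm is required.
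\end{enumerate}
We are not aware of another proof of \eqref{eq:BM}. The recent short proofs of the Slicing theorem by Klartag--Lehec \cite{KLnote} and Kipp--Milman \cite{KM} use related tools, but they estimate volume and entropy rather than deviations of $|X|$.

\subsection{Our results}

We keep stage (i), and replace both (ii) and (iii) by one computation, performed on the measure $\mu$ itself. It also improves the conclusion.

\begin{theorem}\label{thm:main}
If $\mu$ is isotropic and log-concave on $\R^n$, then
\[
\mu\left(|X|\le\sqrt n-s\right)\le e^{-s^2/4}\qquad\forall s\in(0,\sqrt n).
\]
\end{theorem}

As noted in \cite{BM}, products of exponential laws show that the constant $\frac14$ cannot be increased. Theorem \ref{thm:main} is the case $\Sigma=\Id$, $s=(1-\eps)\sqrt n$ of the following.

\begin{theorem}\label{thm:main2}
If $\mu$ is log-concave on $\R^n$, then
\[
\mu\left(|X-\E X|\le\eps\sqrt{S_1}\right)\le\exp\left\{-\frac{S_1^2}{4S_2}(1-\eps)^2\right\}\qquad\forall\eps\in(0,1).
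\]
\end{theorem}

This implies \eqref{eq:BM} for every $\eps\in(0,1)$, because
\[
2(1-\eps)^2\ge 1-\eps^2+\eps^2\log\eps^2 .
\]
Indeed, with $u=1/\eps$, the difference of the two sides is $\eps^2(u^2-4u+3+2\log u)$, and the expression in parentheses vanishes at $u=1$ and has derivative $2(u-1)^2/u\ge0$.

\subsection{Proof Idea}

A centered $\mu$ admits two integration-by-parts formulas. Ignoring boundary terms, for a vector field $F$,
\[
\E\scalar{\nabla V(X),F(X)}=\E\tr DF(X),\qquad
\E\scalar{X,F(X)}=\E\tr\big(\tau\,DF(X)\big).
\]
Here $\tau$ is a Stein kernel, and the one that Fathi \cite{Fathi} obtained from the moment map is \emph{positive semi-definite}. Let $T$ be the Brenier map from $\mu$ to $\mu$ conditioned on the ball of radius $R$. Transport proofs of entropy inequalities use the first formula with $F(x)=T(x)-x$. We add $t$ times the second formula with $F=T$, whose left-hand side is at most $R\,\E|X|$. Since $DT$ and $\tau$ are both positive, the inequality $\log\lambda\le\lambda-1$ eliminates $DT$ altogether, leaving
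\[
\log\mu(|X|\le R)\le tR\,\E|X|-\E\log\det(\Id+t\tau).
\]
Two moments of $\tau$ then finish the proof.

The ingredients have a history. Deducing concentration by transporting onto a conditioned measure is Marton's idea \cite{Marton}. The treatment of the terms involving $V$ is that of Cordero-Erausquin \cite{CE02,CE17}; in \cite{CE17}, as in the work of Figalli--Maggi--Pratelli \cite{FMP}, the leftover terms in $DT$ are exploited through Poincar\'e-type inequalities. Pairing a positive symmetric tensor with the derivative of a Brenier map is the device behind Serre's compensated integrability \cite{Serre}. What appears to be new is their combination with the Stein kernel.

Section \ref{sec:2} states the two results we quote, and Section \ref{sec:3} contains the proof. Section \ref{sec:4} is an independent complement. It shortens the argument of \cite{BM} for readers who wish to assume nothing but a variance bound.

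\section{The Stein kernel and the Brenier map}\label{sec:2}

Call $\mu$ \emph{regular} if it is centered and has density $e^{-V}\mathbf 1_K$, where $K$ is a bounded open ellipsoid and $V:\R^n\to\R$ is smooth and convex. Invertible linear images of regular measures are regular.

\begin{theorem}[Moment map]\label{thm:hessian}
Every regular isotropic measure is the law of $\nabla\psi(W)$, where $\psi:\R^n\to\R$ is smooth and convex, $W$ has density $e^{-\psi}$, and $\nabla\psi$ and $\nabla^2\psi$ are bounded. Moreover, $H:=\nabla^2\psi(W)$ satisfies
\begin{equation}\label{eq:hessian}
\E\tr(MHMH)\le 2\tr(M^2)\qquad\text{for every symmetric matrix } M .
\end{equation}
\end{theorem}

For the existence and regularity of $\psi$, see \cite{CEK,Klartag2014}. Inequality \eqref{eq:hessian} is \cite[Theorem 1.5]{CK} when $M=\Id$, which is all that Theorem \ref{thm:main} needs, and \cite[Theorem 2.5]{Letwin} in general. We use it through the following standard consequence (compare \cite{Fathi} and \cite[Section 4]{CK}).

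\begin{lemma}\label{lem:stein}
Let $\mu$ be regular. There is a bounded random matrix $\tau\succeq0$, defined jointly with $X\sim\mu$, such that for all smooth $F:\R^n\to\R^n$,
\begin{equation}\label{eq:stein}
\E\scalar{X,F(X)}=\E\tr\big(\tau\,DF(X)\big),
\end{equation}
and such that
\begin{equation}\label{eq:moments}
\E\tr\tau=S_1,\qquad \E\tr(\tau^2)\le 2S_2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:hessian} to the law of $\Sigma^{-1/2}X$, and set $X=\Sigma^{1/2}\nabla\psi(W)$ and $\tau=\Sigma^{1/2}H\Sigma^{1/2}$. The field $U=\Sigma^{1/2}F(\Sigma^{1/2}\nabla\psi)$ and its derivative are bounded. Integration by parts against $e^{-\psi}$ therefore gives $\E\scalar{\nabla\psi(W),U(W)}=\E\dv U(W)$, which is \eqref{eq:stein}. For \eqref{eq:moments}, take $F(x)=x$ in \eqref{eq:stein} and $M=\Sigma$ in \eqref{eq:hessian}.
\end{proof}

The second result is classical \cite{Brenier,McCann}; see \cite[Theorems 2.12 and 4.8]{Villani}.

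\begin{theorem}[Brenier, McCann]\label{thm:brenier}
Let $\mu,\nu$ be probability measures on $\R^n$ with densities $f,g$, and let $\nu$ be supported in a compact convex set $L$. There is a convex $\varphi:\R^n\to\R$ whose gradient $T$, defined almost everywhere, takes values in $L$ and pushes $\mu$ forward to $\nu$. At almost every $x$, the function $\varphi$ has a second-order Taylor expansion, with Hessian denoted $DT(x)\succeq0$, and $f=(g\circ T)\det DT$ holds $\mu$-almost everywhere.
\end{theorem}

\section{Proof of the deviation estimate}\label{sec:3}

\begin{proposition}\label{prop:key}
Let $\mu$ be regular, and let $\tau$ be as in Lemma \ref{lem:stein}. Then for all $R,t>0$,
\begin{equation}\label{eq:key}
\log\mu(|X|\le R)\le tR\,\E|X|-\E\log\det(\Id+t\tau).
\end{equation}
\end{proposition}

\begin{proof}
Let $B$ be the closed ball of radius $R$ about the origin. Since $0\in K$, we have $p:=\mu(B)>0$. Let $T=\nabla\varphi$ be the Brenier map from $\mu$ to $\frac1p\mu|_B$, with values in $\overline K\cap B$. Below, $T$, $DT$ and $\nabla V$ are evaluated at $X$.

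The change-of-variables formula reads $e^{-V(X)}=\frac1p e^{-V(T)}\det DT$ almost surely. In particular $DT\succ0$, and by convexity of $V$,
\[
\log p=V(X)-V(T)+\log\det DT\le\scalar{\nabla V,X-T}+\log\det DT .
\]
The matrix $(\Id+t\tau)DT$ is a product of two positive-definite matrices, so its eigenvalues are positive. Applying $\log\lambda\le\lambda-1$ to them gives
\[
\log\det(\Id+t\tau)+\log\det DT\le\tr DT-n+t\tr(\tau DT).
\]
Adding the two inequalities, we obtain
\begin{equation}\label{eq:pointwise}
\log p+\log\det(\Id+t\tau)\le\Big[\tr DT-n+\scalar{\nabla V,X-T}\Big]+t\tr(\tau DT).
\end{equation}
Thus \eqref{eq:key} follows by taking expectations, once we check that
\begin{equation}\label{eq:ibp}
\E\Big[\tr DT-n+\scalar{\nabla V,X-T}\Big]\le0,\qquad \E\tr(\tau DT)\le R\,\E|X| .
\end{equation}

Both inequalities hold for \emph{any} smooth map $T:\R^n\to\overline K\cap B$. The first expectation equals
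\[
\int_K\dv\big(e^{-V}(T-x)\big)\,dx=\int_{\partial K}\scalar{T(x)-x,N(x)}e^{-V(x)}\,d\mathcal H^{n-1}(x),
\]
where $N$ is the outer unit normal, and the last integrand is non-positive because $T(x)\in\overline K$. The second expectation equals $\E\scalar{X,T}$ by \eqref{eq:stein}, and $|T|\le R$.

For the Brenier map, apply this to $T_\delta:=\nabla(\varphi*\rho_\delta)=T*\rho_\delta$, where $\rho_\delta$ is a standard mollifier. This map is smooth, takes values in the convex set $\overline K\cap B$, and has $DT_\delta\succeq0$. At every point where $\varphi$ has a second-order expansion, inserting the expansion in the convolution shows that $T_\delta\to T$ and $DT_\delta\to DT$ as $\delta\to0$. Now \eqref{eq:ibp} follows from Fatou's lemma for the non-negative terms $\tr DT_\delta$ and $\tr(\tau DT_\delta)$, and bounded convergence for the remaining term.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
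We may assume that $\mu$ is regular. Indeed, let $\Gamma$ be an independent standard Gaussian vector, condition $X+\Gamma/k$ to have norm less than $k$, and center the result. These laws are regular, and as $k\to\infty$ they converge weakly, together with their covariances, to the law of $X-\E X$. Spheres are null sets for the limit, so the asserted inequality passes to it.

Take $R=\eps\sqrt{S_1}$ in \eqref{eq:key}. Using $\E|X|\le\sqrt{S_1}$, the bound $\log(1+u)\ge u-u^2/2$ for $u\ge0$, and \eqref{eq:moments}, we get
\[
\log\mu\left(|X|\le\eps\sqrt{S_1}\right)\le t\eps S_1-t\,\E\tr\tau+\frac{t^2}{2}\E\tr(\tau^2)\le-t(1-\eps)S_1+t^2S_2 .
\]
The choice $t=(1-\eps)S_1/(2S_2)$ completes the proof.
\end{proof}

\begin{remark}
Keeping the logarithm gives more, especially for small $\eps$:
\[
\mu\left(|X-\E X|\le\eps\sqrt{S_1}\right)\le\left(\eps e^{1-\eps}\right)^{S_1^2/(2S_2)}\qquad\forall\eps\in(0,1).
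\]
Indeed, if $\lambda_i$ are the eigenvalues of $\tau$, then by \eqref{eq:moments} the probability measure $\frac1{S_1}\E\sum_i\lambda_i\delta_{\lambda_i}$ has mean at most $a:=2S_2/S_1$. The function $\lambda\mapsto\lambda^{-1}\log(1+t\lambda)=\int_0^t(1+s\lambda)^{-1}ds$ is convex and decreasing, so Jensen's inequality gives $\E\log\det(\Id+t\tau)\ge\frac{S_1}{a}\log(1+ta)$. Now use \eqref{eq:key} with $1+ta=1/\eps$.
\end{remark}

\begin{remark}
The conclusion of Lemma \ref{lem:stein} carries no concentration by itself. Let $X=\sqrt\xi\,\Gamma$, with $\xi$ uniform on $\{\frac12,\frac32\}$ and independent of $\Gamma$. Then $X$ is isotropic and $\tau=\xi\Id$ satisfies \eqref{eq:stein} and \eqref{eq:moments}, yet the probability that $|X|\le0.8\sqrt n$ tends to $\frac12$. The exponential decay is produced in Proposition \ref{prop:key}, from the convexity of $V$.
\end{remark}

\section{Using the variance bound alone}\label{sec:4}

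In \cite[Theorems 4.2 and 5.1]{BM}, estimate \eqref{eq:BM} is also stated conditionally, with $8$ replaced by any constant $2D$ for which the corresponding variance bound holds. Exponential products force $D\ge4$, so these statements follow from Theorem \ref{thm:main2}. However, our proof entered the argument of \cite{CK} one step before the variance bound. For completeness we give a derivation from the variance bound only. The method here is that of \cite{BM}, with two shortcuts: Gram--Schmidt replaces the matrix logarithm, and one completed square replaces both uses of Cauchy--Schwarz.

\begin{proposition}\label{prop:tilt}
Let $\mu$ be log-concave, and suppose that $\Var\scalar{\Sigma Y,Y}\le2DS_2$ for every isotropic log-concave $Y$ in $\R^n$. Then \eqref{eq:BM} holds with $2D$ in place of $8$.
\end{proposition}

\begin{proof}
Assume that $\E X=0$ and $\Sigma=\diag(s_1,\ldots,s_n)$. Put $q=|X|^2$ and $Z(t)=\E e^{-tq/2}$. A subscript $t$ refers to the log-concave probability measure $\mu_t=Z(t)^{-1}e^{-tq/2}\mu$, so that $\frac{d}{dt}\E_tf=-\frac12\Cov_t(f,q)$ for any polynomial $f$. Let $m(t)=\E_tq$.

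Orthonormalize $1,X_1,\ldots,X_n$ in $L^2(\mu_t)$ to get $1,Y_1,\ldots,Y_n$. Under $\mu_t$, the vector $Y$ is isotropic and log-concave. Let $d_i(t)=\min_\ell\E_t(X_i-\ell)^2$, the minimum being over affine functions $\ell$ of $X_1,\ldots,X_{i-1}$. Then $d_i(0)=s_i$ and $\sum_id_i\le m$. The minimizer is smooth in $t$ and satisfies $X_i-\ell=\sqrt{d_i}\,Y_i$. By minimality its variation does not contribute to $d_i'$, so $d_i'=-\frac12d_i\Cov_t(Y_i^2,q)$. Setting $\Phi=\sum_is_i\log(d_i/s_i)$ and $Q=\scalar{\Sigma Y,Y}$, and using $\Var_t(Q-q)\ge0$, we find
\[
(m-2\Phi)'=\Cov_t(Q,q)-\tfrac12\Var_t q\le\tfrac12\Var_tQ\le DS_2 .
\]
Hence $m-S_1-2\Phi\le DS_2t$. As $\Phi\le\sum_i(d_i-s_i)\le m-S_1$, it follows that $\Phi\ge-DS_2t$. By Jensen's inequality, $m\ge S_1e^{\Phi/S_1}\ge S_1e^{-bt}$ with $b=DS_2/S_1$. Since $(\log Z)'=-m/2$, Markov's inequality gives
\[
\log\mu(q\le\eps^2S_1)\le\frac{t\eps^2S_1}{2}+\log Z(t)\le\frac{S_1}{2b}\left(\eps^2bt-1+e^{-bt}\right),
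\]
and we conclude by choosing $e^{-bt}=\eps^2$.
\end{proof}

\end{document}
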